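\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\def\HH{\mathcal H}
\def\DD{\mathcal D}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\zz{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{g_\lambda}
\newcommand{\ra}{r_\lambda}
\newcommand{\fz}{f_{\zz,\la}}
\newcommand{\fp}{f_\rho}
\newcommand{\ax}{A_\xx}
\newcommand{\bx}{B_\xx}
\newcommand{\lx}{L_\xx}
\newcommand{\tx}{T_\xx}
\newcommand{\lp}{L_\nu}
\newcommand{\tp}{T_\nu}
\newcommand{\NT}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
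\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Minimax inverse learning in Hilbert scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spectral regularization in a Hilbert scale for a linear inverse
problem observed at $m$ random points. Under a link condition we prove one error
bound for the regular and the oversmoothing case, with no assumption on the
spectrum of the covariance operator. We determine the minimax rate for each
fixed design. Spectral cut-off attains this rate whenever it is
$o((\log m)^{-1/2})$, and it always attains the rate for sample size
$m/\log m$. Counterexamples show that this threshold and our range of smoothness
are sharp, and that Tikhonov regularization can be polynomially worse. A
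data-driven parameter choice loses at most a factor $\log\log m$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a bounded linear operator from a separable infinite-dimensional
Hilbert space $\HH$ into a Hilbert space $\HH'$ of functions $X\to Y$. Here $X$
is a Polish space and $Y$ a real separable Hilbert space. We want to recover
$\fp\in\HH$ from i.i.d.\ observations
\[
 y_i=(A\fp)(x_i)+\varepsilon_i,\qquad i=1,\dots,m,
\]
where the law $\nu$ of the points $x_i$, called the design, is unknown.
Smoothness is imposed through an unbounded positive self-adjoint operator $L$
with bounded inverse. The prototype of the estimators below minimizes
\[
 \frac1m\sum_{i=1}^m\norm{(Af)(x_i)-y_i}_Y^2+\la\norm{Lf}^2 .
\]

General spectral schemes of this kind were analyzed by Rastogi and
Math\'e~\cite{RM}, see also the survey~\cite{AHM}, under a link condition of some
power $q$. Their two main theorems treat the \emph{oversmoothing case}
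$\fp\notin\DD(L)$ and the \emph{regular case} $\fp\in\DD(L)$. Both require
$\NT(\la)\le m\la$, where $\NT$ is the effective dimension. For a link function
$t^a$, a solution in the range of $L^{-r}$, and $\NT(\la)\le c\la^{-b}$, they
obtain the rate $m^{-ar/(b+1)}$ if $r\le1$, and at best
\begin{equation}\label{eq:rate}
 m^{-\frac{ar}{2ar+b+1-2a}}
\end{equation}
if $1\le r\le q$. They prove optimality of~\eqref{eq:rate} under an additional
lifting condition, and they leave data-driven parameter choice open.

We recall other related work. Deterministic regularization in Hilbert scales
goes back to Natterer~\cite{Nat}; see~\cite[Chapter~8]{EHN}. For $L=I$, minimax
rates under random design are given in~\cite{BM18,DFH}. Blanchard and
M\"ucke~\cite{BM20} weaken the regularity required of the eigenvalues, and Gupta
and Sivananthan~\cite{GS} remove the usual structural conditions on the source
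function. Oversmoothing is a form of misspecified kernel regression. Fischer and
Steinwart~\cite{FS} treated the latter through an embedding property of power
type, and this was extended to spectral algorithms in~\cite{ZLL,Meu,WW}. We use
their idea that such an embedding relaxes the sample size condition. Indeed,
once Proposition~\ref{prop:normal} below is available, the rate~\eqref{eq:rate}
for $r<1$ is essentially contained in that theory. Our contribution is the
result for general link functions and arbitrary spectra. General link functions
also appear in~\cite{BV}, for instrumental regression.

In the Gaussian sequence model, truncated series estimators are minimax up to a
constant over ellipsoids~\cite{DLM}. Under random design, \cite{PWX}
characterizes the minimax risk by means of estimators that may use $\nu$. For
the prediction error without a Hilbert scale, \cite{KFB} shows that principal
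component regression dominates all monotone filters, and~\cite{DPR} gives
minimax rates for Gaussian covariates under spectral conditions that allow
exponential decay. We know of no earlier result showing that a spectral method
attains the minimax reconstruction rate for an arbitrary spectrum.

Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} improves both reconstruction bounds of~\cite{RM}.
It relaxes the condition $\NT(\la)\le m\la$, and it needs none of the concavity,
factorization or eigenvalue assumptions made there. It yields~\eqref{eq:rate}
for all $0<r\le q+1$.
\item For scalar outputs, every design, and smoothness $\fp=\theta(L^{-1})v$
with $\norm v\le R$, the squared minimax rate is
\[
 \min_{k\ge0}\Big\{R^2\theta^2\big(s_{k+1}(L^{-1})\big)
 +\frac{\sigma^2}{m}\sum_{j\le k}\frac1{s_j(\lp)}\Big\}.
\]
Here $\sigma$ is a noise level, $s_j$ denotes singular values, and $\lp$ is the
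covariance operator of $A$. Spectral cut-off attains this rate unless it is
logarithmically slow (Theorems~\ref{thm:lower} and~\ref{thm:attain}).
\item It would be natural to expect the same for all smoothness, all schemes
and all rates. Each of these three extensions is false
(Proposition~\ref{prop:limits}).
\item A parameter choice that uses neither the link function, nor the
smoothness, nor the design is optimal up to $\log\log m$
(Theorem~\ref{thm:adapt}).
\end{itemize}

Section~\ref{sec:notation} states the assumptions, and Section~\ref{sec:conv}
proves the error bound. Section~\ref{sec:source} derives rates,
Section~\ref{sec:opt} treats optimality, and Section~\ref{sec:adapt} the
parameter choice. The appendices contain an interpolation argument and the
concentration inequalities.

\section{Notation and assumptions}\label{sec:notation}

\begin{assumption}[Noise]\label{ass:noise}
We have $\EE[\varepsilon\mid x]=0$ and, almost surely,
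$\EE[\norm\varepsilon_Y^n\mid x]\le\frac{n!}2\Sigma^2M^{n-2}$ for all $n\ge2$.
\end{assumption}
This follows from the Bernstein condition in~\cite{RM}. Gaussian noise with
variance $\Sigma^2$ satisfies it with $M=\Sigma$.

\subsection{The kernel and related operators}
\begin{assumption}[Bounded kernel]\label{ass:kernel}
There are operators $\Phi_x:Y\to\HH$, measurable in $x$, with
$(Af)(x)=\Phi_x^*f$ and $\norm{\Phi_x}_{HS}\le\kappa$.
\end{assumption}
If $\HH'$ has a bounded reproducing kernel $K$, as in~\cite{RM}, then
$\Phi_x=A^*K_x$. We equip $Y^m$ with the norm
$\norm\yy^2=\frac1m\sum_i\norm{y_i}_Y^2$ and put
\begin{gather*}
 G=L^{-1},\qquad \ax f=(\Phi_{x_i}^*f)_{i\le m},\qquad \bx=\ax G,\\
 \lx=\ax^*\ax,\qquad \lp=\EE\lx,\qquad \tx=G\lx G,\qquad \tp=G\lp G .
\end{gather*}

\subsection{Link condition}
An \emph{index function} is a continuous, strictly increasing function on
$[0,\infty)$ that vanishes at zero. It is \emph{sub-linear} if $t/\phi(t)$ is
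nondecreasing.

\begin{assumption}[Link]\label{ass:link}
There are $q\ge1$, $\beta\ge1$ and an index function $\varrho$, with
$\varrho^2$ sub-linear, such that
\[
 \norm{G^qu}\le\norm{\varrho^q(\tp)u}\le\beta^q\norm{G^qu},\qquad u\in\HH .
\]
\end{assumption}

By the Heinz inequality the condition then holds with $q=1$. In particular the
trace class operator $\tp$ is injective. Let $t_1\ge t_2\ge\dots>0$ be its
eigenvalues, with an orthonormal eigenbasis $(e_j)$. We write
\[
 \mu(t)=t/\varrho^2(t),\qquad \mu_j=\mu(t_j).
\]
The function $\mu$ is nondecreasing, and $\mu(ct)\le c\mu(t)$ for $c\ge1$.
Distinguishing $t\le s$ and $t>s$ gives
\begin{equation}\label{eq:mu}
 \mu(s)\varrho^2(t)\le t+s,\qquad s,t>0 .
\end{equation}
For an index function $\theta$ let
$\Omega(\theta,R)=\{\theta(G)v:\norm v\le R\}$. The next result, proved in
Appendix~\ref{app:link}, makes the population operators commute.

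\begin{proposition}\label{prop:normal}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:link} hold.
\begin{enumerate}[(i)]
\item There is an invertible operator $W$ with $\norm W\le1$,
$\norm{W^{-1}}\le\beta$, $G=W\varrho(\tp)$ and $W^*\lp W=\mu(\tp)$.
\item Write $f_j=\scalar{W^{-1}f}{e_j}$, $\theta_j=\theta(\varrho(t_j))$,
$\mathcal E(R)=\{f:\sum_jf_j^2/\theta_j^2\le R^2\}$ and $\omega=2\beta^q$. If
$t^{q+1}/\theta(t)$ is nondecreasing, then
\[
 \mathcal E(R/\omega)\subset\Omega(\theta,R)\subset\mathcal E(\omega R).
\]
\end{enumerate}
\end{proposition}

By~(i) we have $\sum_j\mu_j\le\kappa^2$,
$\beta^{-2}s_j(\lp)\le\mu_j\le s_j(\lp)$ and
$s_j(G)\le\varrho(t_j)\le\beta s_j(G)$.

\subsection{Effective dimension}
The effective dimension is $\NT(\la)=\sum_jt_j/(t_j+\la)$. Since
$t_j=\mu_j\varrho^2(t_j)$, inequality~\eqref{eq:mu} gives
$\NT(\la)\le\kappa^2/\mu(\la)$. The variance will be described by the finer
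quantities
\[
 \VV_0(\la)=\sum_{t_j\ge\la}\frac1{\mu_j},\qquad
 \VV(\la)=\VV_0(\la)+\frac1{\mu(\la)}\Big(1+\frac1\la\sum_{t_j<\la}t_j\Big)
 \le\frac{1+2\NT(\la)}{\mu(\la)} .
\]

\subsection{Regularization schemes}
\begin{definition}
Functions $\ga$, $\la>0$, with residuals $\ra(t)=1-t\ga(t)$, form a
\emph{scheme of qualification} $p\ge1$ if
\[
 |\ga(t)|\le\frac D{t+\la},\qquad
 |\ra(t)|\le\gamma\Big(\frac\la{t+\la}\Big)^p,\qquad 0\le t\le\kappa^2\norm G^2 .
\]
We say that $p$ \emph{covers} $\phi$ if $t^p/\phi(t)$ is nondecreasing.
\end{definition}
Up to the constants this is the usual definition. \emph{Spectral cut-off} is the
scheme $\ga(t)=t^{-1}1_{\{t\ge\la\}}$, which has every qualification. The
estimator is
\[
 \fz=F_\la\yy,\qquad F_\la=G\ga(\tx)\bx^* .
\]

Replacing $(A,G,\fp)$ by $(AW,\varrho(\tp),W^{-1}\fp)$ changes neither the data
nor $\bx$, $\tx$, $\tp$, $\kappa$, and it replaces $\fz$ by $W^{-1}\fz$. At the
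cost of factors $\beta$ we may therefore work in the \emph{normal form}
\[
 G=\varrho(\tp),\qquad \lp=\mu(\tp),\qquad W=I .
\]

\section{Convergence analysis}\label{sec:conv}

Fix $0<\eta<1$ and put $\tau=\log(8/\eta)$. We call $\la$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 m\mu(\la)\ge35\kappa^2\log\frac{32(1+\NT(\la))}\eta .
\end{equation}
Because $\NT\le\kappa^2/\mu$, a sufficient condition is
\begin{equation}\label{eq:adm2}
 m\mu(\la)\ge\tfrac12\kappa^2\ell_m,\qquad \ell_m:=70\log(64m/\eta).
\end{equation}
With $f_j$ the coordinates of $\fp$ from Proposition~\ref{prop:normal}, we
measure the bias by
\[
 \BB^2(\la)=\sum_j\Big(\frac\la{t_j+\la}\Big)^{2p}f_j^2,\qquad
 \BB_0^2(\la)=\sum_{t_j<2\la}f_j^2 .
\]

\subsection{The error bound}
\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:noise}--\ref{ass:link} hold, let $\la$ be admissible,
and let $\sigma\ge\Sigma+M+\kappa\norm\fp$. For every scheme, with probability
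at least $1-\eta$,
\[
 \norm{\fz-\fp}\le C\Big\{\BB(\la)+\sigma\tau\sqrt{\VV(\la)/m}\Big\},
\]
where $C$ depends only on $\beta,D,\gamma,p$. For spectral cut-off, with the
same probability and with $C$ depending only on $\beta$,
\[
 \norm{\fz-\fp}\le C\Big\{\BB_0(\la)+\sigma\tau\sqrt{\VV_0(\la/2)/m}\Big\}.
\]
\end{theorem}

\begin{proof}
We work in the normal form and write $f=\fp$. By~\eqref{eq:mu},
\begin{equation}\label{eq:lev}
 \norm{(\tp+s)^{-1/2}G\Phi_x}^2\le\kappa^2/\mu(s),\qquad s>0 .
\end{equation}
So Lemma~\ref{lem:op} and~\eqref{eq:adm} show that, with probability at least
$1-\eta/4$,
\begin{equation}\label{eq:event}
 \tfrac34(\tp+s)\le\tx+s\le\tfrac54(\tp+s)\qquad\text{for all }s\ge\la .
\end{equation}
We work on this event. Lemma~\ref{lem:interp} with $V=I$ gives
\begin{equation}\label{eq:G}
 G^2\le\varrho^2(\tp+\la)\le C\varrho^2(\tx+\la)\le\frac{C(\tx+\la)}{\mu(\la)},
 \quad\text{hence}\quad \norm{F_\la}^2\le\frac C{\mu(\la)} .
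\end{equation}
Note also that $\kappa^2\tau/m\le\mu(\la)$. Write $f=f'+Gu$, where
$f'=\sum_{t_j<2\la}f_je_j$ and $u$ is a finite combination of the remaining
$e_j$. Then
\begin{equation}\label{eq:dec}
 f-\fz=(f'-F_\la\ax f')+G\ra(\tx)u-F_\la\boldsymbol\varepsilon .
\end{equation}
We denote the norms of the three terms by $I_1,I_2,I_3$.

\emph{The term $I_1$.} The quantity $\norm{\ax f'}^2$ is an average of i.i.d.\
variables in $[0,\kappa^2\norm{f'}^2]$ with mean
$\sum_{t_j<2\la}\mu_jf_j^2\le2\mu(\la)\norm{f'}^2$. By
Lemma~\ref{lem:vec}(ii) it is at most $5\mu(\la)\norm{f'}^2$, except with
probability $\eta/8$. Then~\eqref{eq:G} gives $I_1\le C\BB_0(\la)$, and
$\BB_0(\la)\le3^p\BB(\la)$.

\emph{The term $I_2$.} For $k\ge0$ let $s_k=2^k\la$, let $P_k$ be the spectral
projection of $\tx$ for $[0,s_k)$, and let $u_k$ be the projection of $u$ onto
the span of $\{e_j:t_j\ge2s_k\}$. If $k$ is least with $t<s_k$, then
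$s_k/2\le t+\la\le2s_k$. Hence~\eqref{eq:G} yields
\begin{equation}\label{eq:dyadic}
 I_2^2\le C\sum_{k\ge0}4^{-kp}\varrho^2(s_k)
 \big(\norm{u-u_k}^2+\norm{P_ku_k}^2\big).
\end{equation}
For spectral cut-off only $k=0$ occurs, and $u-u_0=0$. In general,
$\varrho^2(s_k)\le(2s_k/t_j)\varrho^2(t_j)$ when $2s_k>t_j$. Since $2p\ge2$,
\[
 \sum_k4^{-kp}\varrho^2(s_k)\norm{u-u_k}^2
 \le\sum_{t_j\ge2\la}f_j^2\sum_{k:\,2s_k>t_j}
 \Big(\frac\la{s_k}\Big)^{2p}\frac{2s_k}{t_j}\le C\BB^2(\la).
\]

For $P_ku_k$ we use the series solution of Sylvester's equation, as in the
Davis--Kahan theorem~\cite[Chapter~VII]{Bha}. Let $\Delta=\tp-\tx$. Iterating
the identity $P_kw=\tx P_k\tp^{-1}w+P_k\Delta\tp^{-1}w$ gives
\[
 P_ku_k=\sum_{i\ge0}\tx^iP_k\,\Delta\,\tp^{-i-1}u_k ,
\]
because the remainder after $n$ steps has norm at most $2^{-n}\norm{u_k}$.
By~\eqref{eq:event}, $\norm{\tx^iP_kw}\le2s_k^{i+1/2}\norm{(\tp+s_k)^{-1/2}w}$.
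Define
\[
 h_{ki}=\frac{(s_k\tp^{-1})^{i+1}Gu_k}{\mu(s_k)},\qquad
 \zeta_{ki}(x)=\sqrt{\mu(s_k)}\,(\tp+s_k)^{-1/2}G\Phi_x\Phi_x^*h_{ki},
\]
and let $\bar\zeta_{ki}=\EE\zeta_{ki}-\frac1m\sum_n\zeta_{ki}(x_n)$. Then
\[
 \bar\zeta_{ki}=\varrho(s_k)s_k^{i+1/2}(\tp+s_k)^{-1/2}\Delta\tp^{-i-1}u_k,
 \quad\text{so}\quad
 \varrho(s_k)\norm{P_ku_k}\le2\sum_i\norm{\bar\zeta_{ki}} .
\]
The $j$th coordinate of $h_{ki}$ vanishes unless $t_j\ge2s_k$. In that case its
modulus is $(\varrho^2(s_k)/t_j)(s_k/t_j)^i|f_j|\le2^{-i}|f_j|/\mu_j$. Put
\[
 \Pi^2=\sum_{t_j\ge2\la}f_j^2/\mu_j\le\norm f^2\,\VV_0(\la).
\]
By~\eqref{eq:lev} we have
$\norm{\zeta_{ki}(x)}\le\kappa\norm{\Phi_x^*h_{ki}}$, and therefore
\[
 \EE\norm{\zeta_{ki}}^2\le4^{-i}\kappa^2\Pi^2,\qquad
 \norm{\zeta_{ki}(x)}^2\le4^{-i}\kappa^4\Pi^2/\mu(\la)\le4^{-i}m\kappa^2\Pi^2 .
\]
We collect these into one vector $\zeta=(2^{i/2-k}\zeta_{ki})_{k,i}$ in the
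Hilbert space $\ell^2(\HH)$. It satisfies $\EE\norm\zeta^2\le3\kappa^2\Pi^2$ and
$\norm{\zeta(x)}^2\le3m\kappa^2\Pi^2$. By Lemma~\ref{lem:vec}(i),
$\norm{\bar\zeta}\le C\kappa\Pi\tau/\sqrt m$ except with probability $\eta/4$.
The Cauchy--Schwarz inequality in $i$ now gives
\[
 \sum_k4^{-kp}\varrho^2(s_k)\norm{P_ku_k}^2\le8\norm{\bar\zeta}^2
 \le C\sigma^2\tau^2\VV_0(\la)/m .
\]

\emph{The term $I_3$.} We have
$F_\la\boldsymbol\varepsilon=\frac1m\sum_nZ_n\varepsilon_n$ with
$Z_n=G\ga(\tx)G\Phi_{x_n}$. Moreover $\sum_n\norm{Z_n}_{HS}^2=m\widehat V(\la)$,
where
\[
 \widehat V(\la)=\norm{F_\la}_{HS}^2=\tr\big(G\ga^2(\tx)\tx G\big).
\]
We apply Lemma~\ref{lem:vec}(i) conditionally on $\xx$, with
$v=\Sigma(m\widehat V)^{1/2}$ and $b=M(m\widehat V)^{1/2}$. For every $\xx$,
every $\la$ and every $\tau'\ge1$ this gives
\begin{equation}\label{eq:noise}
 \PP\Big(\norm{F_\la\boldsymbol\varepsilon}>
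 2(\Sigma+M)\tau'\sqrt{\widehat V(\la)/m}\;\Big|\;\xx\Big)\le2e^{-\tau'} .
\end{equation}
We take $\tau'=\tau$, and it remains to bound $\widehat V$.

Let $\hat t_1\ge\hat t_2\ge\dots$ be the eigenvalues of $\tx$.
By~\eqref{eq:event} and the min-max principle,
$\frac34\le(\hat t_j+\la)/(t_j+\la)\le\frac54$. By~\eqref{eq:G},
$\widehat V\le C\sum_jv_j$, where
\[
 v_j=\varrho^2(\hat t_j+\la)\,\hat t_j\,\ga^2(\hat t_j)
 \le\frac{D^2\hat t_j}{(\hat t_j+\la)\mu(\hat t_j+\la)}
 \le D^2\min\Big\{\frac4{3\mu_j},\frac{\hat t_j}{\la\mu(\la)}\Big\}.
\]
For spectral cut-off, $v_j\ne0$ forces $\hat t_j\ge\la$ and thus
$t_j\ge3\la/5$. Hence $\widehat V\le C\VV_0(\la/2)$.

For a general scheme we use the first bound in the minimum if $t_j\ge\la$, and
the second otherwise. Let $P$ project onto the span of $\{e_j:t_j<\la\}$. Ky
Fan's maximum principle gives $\sum_{j:\,t_j<\la}\hat t_j\le\tr(P\tx P)$. This
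trace is an average of i.i.d.\ variables in $[0,\kappa^2\varrho^2(\la)]$ with
mean $\sum_{t_j<\la}t_j$. By Lemma~\ref{lem:vec}(ii) it is at most
$2\sum_{t_j<\la}t_j+\la$, except with probability $\eta/8$. Hence
$\widehat V\le C\VV(\la)$.

The exceptional probabilities add up to at most $\eta$.
\end{proof}

\subsection{The oversmoothing and the regular case}
Suppose that $t^{q+1}/\theta(t)$ is nondecreasing and that $p$ covers
$\theta\circ\varrho$. Then
$(\la/(t+\la))^p\theta(\varrho(t))\le\theta(\varrho(\la))$ for all $t$, so
Proposition~\ref{prop:normal} gives
\begin{equation}\label{eq:bias}
 \BB(\la)\le\omega R\,\theta(\varrho(\la))\qquad\text{if }\fp\in\Omega(\theta,R).
\end{equation}
For comparison with~\cite{RM} we use the distance functions
\[
 d(R)=\inf_{\norm v\le R}\norm{\fp-Gv},\qquad
 d_s(R)=\inf_{\norm v\le R}\norm{L(\fp-G^sv)} .
\]

\begin{corollary}\label{cor:dist}
Under the assumptions of Theorem~\ref{thm:main}, with probability at least
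$1-\eta$, for all $R>0$,
\[
 \norm{\fz-\fp}\le C\Big\{d(R)+R\varrho(\la)
 +\sigma\tau\varrho(\la)\sqrt{\frac{1+\NT(\la)}{m\la}}\Big\}.
\]
If $\fp\in\DD(L)$, $1\le s\le q+1$, and $p$ covers $\varrho^s$, then the first
two terms may be replaced by $\varrho(\la)\{d_s(R)+R\varrho^{s-1}(\la)\}$. The
constant may now also depend on $q$.
\end{corollary}
\begin{proof}
As a function of $\fp$, the quantity $\BB(\la)$ is a seminorm bounded by
$\beta\norm\fp$. Split $\fp$ as in the definition of $d$ or $d_s$, and
apply~\eqref{eq:bias} with $\theta(t)=t$ and $\theta(t)=t^s$.
\end{proof}

\begin{remark}
The condition $\NT(\la)\le m\la$ gives $m\mu(\la)\ge\NT(\la)/\varrho^2(\la)$,
which implies~\eqref{eq:adm} for fixed $\eta$ and small $\la$. Thus
Corollary~\ref{cor:dist} contains the reconstruction bounds
of~\cite[Theorems~3.3 and~3.5]{RM} for small $\la$, with $\tau$ in place of
$\tau^4$. Condition~\eqref{eq:adm} is much weaker: for $\varrho(t)=t^a$ it
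allows $\la$ of order $(\log m/m)^{1/(1-2a)}$, far below $1/m$. The gain of one
power of smoothness, from $q$ to $q+1$, is familiar from the deterministic
theory~\cite{Nat,EHN}.
\end{remark}

\section{Smoothness in terms of source conditions}\label{sec:source}

\begin{assumption}[Source condition]\label{ass:source}
We have $\fp\in\Omega(\theta,R)$ for an index function $\theta$ such that
$t^{q+1}/\theta(t)$ is nondecreasing.
\end{assumption}

This includes all sub-linear $\theta$, and hence the oversmoothing case. From
now on we put
\[
 \sigma=\Sigma+M+\kappa R\theta_1 .
\]
This is allowed in Theorem~\ref{thm:main}, because
$\norm\fp\le R\theta(\norm G)\le R\theta_1$. Together with~\eqref{eq:bias} we
obtain the following.

\begin{corollary}\label{cor:source}
Let Assumptions~\ref{ass:noise}--\ref{ass:source} hold, let $p$ cover
$\theta\circ\varrho$, and let $\la$ be admissible. With probability at least
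$1-\eta$,
\[
 \norm{\fz-\fp}\le C\Big\{R\theta(\varrho(\la))+\sigma\tau\sqrt{\VV(\la)/m}\Big\}.
\]
\end{corollary}

Table~\ref{tab} lists the resulting rates. Note that $\varrho(t)=t^a$ forces
$a<1/2$, since $\sum_j\mu_j<\infty$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.9}
\caption{Rates for $\theta(t)=t^r$ with $0<r\le q+1$. In the first three rows
$ar\le p$.}\label{tab}
\begin{tabular}{|l|l|l|l|}\hline
Link $\varrho(t)$ & Spectrum & Parameter $\la$ & Rate\\\hline
$t^a$ & $\NT(\la)=O(\la^{-b})$ & $m^{-\frac1{2ar+b+1-2a}}$
 & $m^{-\frac{ar}{2ar+b+1-2a}}$\\\hline
$t^a$ & $\NT(\la)=O(\log\frac1\la)$ & $(\frac{\log m}m)^{\frac1{2ar+1-2a}}$
 & $(\frac{\log m}m)^{\frac{ar}{2ar+1-2a}}$\\\hline
$t^a$ & $t_j\asymp e^{-\alpha j}$ & $m^{-\frac1{2ar+1-2a}}$
 & $m^{-\frac{ar}{2ar+1-2a}}$\\\hline
$(\log\frac1t)^{-1/\alpha}$ near $0$ & arbitrary & $m^{-1/4}$
 & $(\log m)^{-r/\alpha}$\\\hline
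\end{tabular}
\end{table}

In each row $m\mu(\la)$ grows at least like a power of $m$, so $\la$ is
admissible for large $m$. The first two rows use $\VV\le(1+2\NT)/\mu$. In the
third, both sums in $\VV$ are geometric, so $\VV(\la)=O(\la^{2a-1})$. In the
fourth, $\VV(\la)=O(\la^{-2})$, and the covering condition holds near zero,
which gives~\eqref{eq:bias} up to a constant. For $r<1$ the first row is
strictly faster than the rate $m^{-ar/(b+1)}$ of~\cite{RM}.

\section{Optimality of the error bounds}\label{sec:opt}

For real $n>0$ define
\[
 \MM^2(n)=\min_{k\ge0}\Big\{R^2\theta_{k+1}^2
 +\frac{\sigma^2}n\sum_{j\le k}\frac1{\mu_j}\Big\}.
\]
By the inequalities after Proposition~\ref{prop:normal}, $\MM^2(m)$ agrees with
the expression in the introduction up to constants depending on $\beta$ and $q$.

\subsection{Lower bound}
The following bound holds for each fixed design and needs no lifting condition.
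The proof is Assouad's argument; see~\cite[Chapter~2]{Tsy}.

\begin{theorem}\label{thm:lower}
Let Assumptions~\ref{ass:kernel}--\ref{ass:source} hold with $Y=\RR$, and let
the noise be $N(0,\Sigma^2)$, independent of $x$. For every $m$ and every
estimator $\hat f$, which may use $\nu$,
\[
 \sup_{\fp\in\Omega(\theta,R)}\PP\Big(\norm{\hat f-\fp}\ge
 \frac{\Sigma}{8\beta\omega\sigma}\,\MM(m)\Big)\ge\frac17 .
\]
\end{theorem}

\begin{proof}
Put $v_j=\sigma^2/(m\mu_j)$. Let $k\ge1$ be least with
$\sum_{j\le k}v_j\ge R^2\theta_k^2$, and let
$\delta^2=\max\{R^2\theta_k^2,\sum_{j<k}v_j\}$. Then $\MM^2(m)\le2\delta^2$.
Take $n=k$ if the first term gives the maximum, and $n=k-1$ otherwise. In both
cases $\delta^2\le\min\{R^2\theta_n^2,\sum_{j\le n}v_j\}$. Define
\[
 S=\frac{\Sigma^2\delta^2}{\omega^2\sigma^2},\qquad
 \alpha_j^2=\frac{Sv_j}{v_1+\dots+v_n},\qquad
 f_\xi=W\sum_{j\le n}\xi_j\alpha_je_j,\quad\xi\in\{0,1\}^n .
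\]
Each $f_\xi$ lies in $\mathcal E(R/\omega)\subset\Omega(\theta,R)$. Changing
$\xi_j$ changes the law of the sample by a Kullback--Leibler divergence
$m\mu_j\alpha_j^2/(2\Sigma^2)\le1/2$, and hence by at most $1/2$ in total
variation.

Let $\xi$ be uniformly distributed. Obtain $\hat\xi_j$ by rounding
$\scalar{W^{-1}\hat f}{e_j}/\alpha_j$ to $\{0,1\}$. Then
$\PP(\hat\xi_j\ne\xi_j)\ge1/4$. The variable
$Z=\sum_j\alpha_j^21_{\{\hat\xi_j\ne\xi_j\}}$ satisfies $Z\le S$ and
$\EE Z\ge S/4$, so $\PP(Z\ge S/8)\ge1/7$. Finally,
$\beta^2\norm{\hat f-f_\xi}^2\ge Z/4$.
\end{proof}

\subsection{Attaining the lower bound}
\begin{theorem}\label{thm:attain}
Let Assumptions~\ref{ass:noise}--\ref{ass:source} hold. In each case below there
is a parameter $\la$, the same for all $\fp\in\Omega(\theta,R)$, for which the
stated bound holds with probability at least $1-\eta$. In (a) and (b) the
constant depends only on $\beta$ and $q$.
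\begin{enumerate}[(a)]
\item For every $m$, spectral cut-off satisfies
$\norm{\fz-\fp}\le C\tau\MM(m/\ell_m)$.
\item If $\ell_m\MM^2(m)\le\sigma^2/\kappa^2$, then spectral cut-off satisfies
\[
 \norm{\fz-\fp}\le C\tau\MM(m).
\]
\item Suppose that $\MM^2(m)\log m\to0$, and that for some $\Gamma\ge1$ and all
small $\la$
\begin{equation}\label{eq:reg}
 1+\frac1\la\sum_{t_j<\la}t_j\le\Gamma\,\#\{j:\la/\Gamma\le t_j<\la\}.
\end{equation}
Then every scheme whose qualification covers $\theta\circ\varrho$ satisfies the
bound in (b) for large $m$, with $C$ depending also on $\Gamma,D,\gamma,p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=m/\ell_m$ in (a) and $n=m$ otherwise, and let $k$ attain the minimum in
$\MM(n)$.

(a), (b). If $k=0$, take $\la>\kappa^2\norm G^2$. Then $\fz=0$, and the error is
at most $R\theta_1=\MM(n)$. If $k\ge1$, then $n\mu_k\ge\sigma^2/\MM^2(n)$. This
gives $m\mu_k\ge\kappa^2\ell_m$: in (b) by hypothesis, and in (a) because
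$\MM(n)\le R\theta_1\le\sigma/\kappa$. Choose
\[
 \la=\max\{t_k/2,\;3t_{k+1}\}.
\]
Then $\mu(\la)\ge\mu_k/2$, so~\eqref{eq:adm2} holds. Since $\la/2>t_{k+1}$, we
have $\VV_0(\la/2)\le\sum_{j\le k}1/\mu_j$. Every $t_j<2\la$ satisfies
$t_j\le6t_{k+1}$, and therefore
\[
 \BB_0(\la)\le\omega R\theta(\varrho(6t_{k+1}))\le6^{(q+1)/2}\omega R\theta_{k+1}.
\]
Now apply the second bound of Theorem~\ref{thm:main}.

(c). Take $\la=2\Gamma t_{k+1}$, which tends to zero as $m\to\infty$.
By~\eqref{eq:reg},
\[
 1/\mu(\la)\le\VV(\la)\le\Gamma\VV_0(\la/\Gamma)\le\Gamma m\MM^2(m)/\sigma^2 .
\]
Thus~\eqref{eq:adm2} holds for large $m$. Also
$\theta(\varrho(\la))\le(2\Gamma)^{(q+1)/2}\theta_{k+1}$, and
Corollary~\ref{cor:source} applies.
\end{proof}

Part (a) implies that spectral cut-off is also minimax for slow rates, provided
$\MM(m/\log m)\asymp\MM(m)$. Condition~\eqref{eq:reg} holds for
$t_j\asymp j^{-1/b}$ and for $t_j\asymp e^{-\alpha j}$. Evaluating $\MM(m)$ shows
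that the first row of Table~\ref{tab} is minimax if $t_j\asymp j^{-1/b}$, that
the third row is minimax, and that the fourth is minimax if
$t_j\asymp e^{-j^\alpha}$.

\subsection{Sharpness of the restrictions}
For an arbitrary function $g$ write $f_g=Gg(\tx)\bx^*\yy$. In the following
examples $Y=\RR$, the noise is standard Gaussian, and
Assumptions~\ref{ass:noise}--\ref{ass:link} hold.

\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}[(i)]
\item Let $q\ge1$, $0<a<1/2$ and $0<b<1-2a$. There is a problem with
$\varrho(t)=t^a$, link power $q$ and $t_j\asymp j^{-1/b}$, and a solution $\fp$
in the range of every power of $G$, with the following property. For all large
$m$ and every deterministic $g$, with probability at least $1/24$,
\[
 \norm{f_g-\fp}\ge c\,m^{-\frac{a(q+1)}{2a(q+1)+b+1-2a}}/\log m .
\]
\item There is a problem with $\varrho(t)=t^{1/4}$, $\theta(t)=t$ and $R=1$ such
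that, for infinitely many $m$, we have $\MM(m)\le Cm^{-6/22}$, while for some
$\fp\in\Omega(\theta,1)$ and every $\la$ the error of Tikhonov regularization is
at least $c\,m^{-5/22}$ with probability at least $1/13$.
\item Let $\Lambda_m\to\infty$ with $\Lambda_m=o(\log m)$. There is a problem
with $\varrho(t)=t^{1/4}$, a sub-linear $\theta$ and $R=1$ such that, along a
subsequence, $\MM^2(m)\le C/\Lambda_m$, while for suitable
$\fp=\fp^{(m)}\in\Omega(\theta,1)$
\[
 \Lambda_m\inf_g\norm{f_g-\fp}^2\to\infty\quad\text{in probability.}
\]
\end{enumerate}
\end{proposition}

Thus the rate~\eqref{eq:rate} fails for $r>q+1$, condition~\eqref{eq:reg} cannot
be dropped from Theorem~\ref{thm:attain}(c), and $\ell_m$ in
Theorem~\ref{thm:attain}(b) cannot be replaced by a sequence that is
$o(\log m)$.

\begin{proof}
In normal form all three examples have $X=\mathbb N$, $\HH=\HH'=\ell^2$, $A=I$,
$\nu(\{j\})=\mu_j$ and $G=\diag(\varrho(t_j))$. Let $N_j$ be the number of
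observations at $j$, and $\bar y_j$ their mean. Then $\tx=\diag(\tilde t_j)$ with
$\tilde t_j=\varrho^2(t_j)N_j/m$. The $j$th coordinate of $f_g$ is $h_j\bar y_j$,
where $h_j=\tilde t_jg(\tilde t_j)$; terms containing $h_j$ vanish if $N_j=0$.
For deterministic $g$ the error is Gaussian given $\xx$, with second moment
\[
 \mathsf R=\sum_j\big\{(1-h_j)^2f_j^2+h_j^2/N_j\big\}
 \ge\sum_j\frac{f_j^2}{1+N_jf_j^2}.
\]
Its fourth moment is at most $3\mathsf R^2$. By the Paley--Zygmund inequality,
the squared error is at least $\mathsf R/2$ with conditional probability at
least $1/12$.

(i). Let $\mu_j$ be the probability vector proportional to $j^{-(1-2a)/b}$. Put
$t_j=\mu_j^{1/(1-2a)}$, $G_0=\diag(t_j^a)$, $w_j=j^{-1/2}/\log(j+1)$ and
$v=G_0^{2q}w$. Define
\[
 U=\alpha\Big(I-\frac{v\otimes v}{\norm v^2}+\frac{w\otimes w}{\scalar vw}\Big),
 \qquad G=(G_0^qUG_0^q)^{1/(2q)},
\]
with $\alpha>0$ chosen so that $\norm U=1$. The operator $U$ is nonnegative and
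injective, and it is a finite rank perturbation of $\alpha I$. So it is
invertible, and $\norm{G^qu}\le\norm{G_0^qu}\le\beta^q\norm{G^qu}$ for some
$\beta$. By the Heinz inequality, $G=WG_0$ with $W$ invertible. Take $A=W^{-1}$
and $\nu(\{j\})=\mu_j$. Then $\tp=\diag(t_j)$, and Assumption~\ref{ass:link}
holds.

Since $Uv=\alpha w$, the vector $\fp=G_0^qw$ is an eigenvector of $G$.
Consequently $W^{-1}\fp$ is a multiple of $G_0^{q+1}w$. Let
$k=\lceil m^{b/(2a(q+1)+b+1-2a)}\rceil$. For $k<j\le2k$ we have
\[
 f_j^2\asymp k^{-1-2a(q+1)/b}/\log^2k,\qquad \EE N_jf_j^2\le C .
\]
By Markov's inequality, $\sum_{k<j\le2k}N_jf_j^2\le2Ck$ with probability at
least $1/2$. In that case $N_jf_j^2\le4C$ for at least half of these $j$, and
$\mathsf R\ge ck^{-2a(q+1)/b}/\log^2k$.

In (ii) and (iii) we have $t_j=\mu_j^2$, $G=\diag(\sqrt{\mu_j})$ and
$\tilde t_j=\mu_jN_j/m$. The design consists of successive blocks of decreasing
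masses, of total mass at most $1/2$, and a first atom that carries the rest.
Each block has one heavy atom, denoted by $*$, and many light atoms.

(ii). Let $J$ run through a sufficiently sparse sequence of integers. Block $J$
has $\mu_*=J^{-5}$ and $J^5$ light atoms of mass $J^{-6}$. Take $m=J^{11}$ and
$\fp=J^{-5/2}e_*$. By sparsity the earlier atoms contribute at most $J^5$ to
$\sum1/\mu_j$. Truncating after the heavy atom gives $\MM^2(m)\le CJ^{-6}$.

By Chernoff's bound, with probability tending to one all atoms of the block
satisfy $1/2\le N_j/(m\mu_j)\le2$. Here $h_j=\tilde t_j/(\tilde t_j+\la)$. If
$\la\ge J^{-10}$, then $1-h_*\ge1/3$ and $\mathsf R\ge J^{-5}/9$. Otherwise
$h_j\ge J^{-2}/3$ for all light atoms, and $\mathsf R\ge J^{-4}/18$.

(iii). For $J=2,3,\dots$ we choose $m=m_J$ and write $\Lambda=\Lambda_m$. Block
$J$ has $\mu_*=\Lambda/m$ and $\lceil\sqrt m\rceil$ light atoms of mass
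$\mu_*/J$. Let $\theta$ be piecewise linear with
\[
 \theta^2(\sqrt{\mu_*})=J/\Lambda,\qquad\theta^2(\sqrt{\mu_*/J})=1/\Lambda ,
\]
and proportional to $t$ beyond the largest knot. At both knots
$\theta(t)/t=\sqrt{Jm}/\Lambda$. If $m_J$ grows fast enough, then $\theta$ is a
sub-linear index function, $J/\Lambda\to0$ and $J\Lambda\log J=o(\log m)$.
Truncating after the heavy atom then gives $\MM^2(m)\le C/\Lambda$. Take
$\fp=\sqrt{J/\Lambda}\,e_*$.

For $1\le n\le2\Lambda$, a Poisson variable with mean $\Lambda/J$ equals $Jn$
with probability at least $e^{-\Lambda}(2J^2)^{-2J\Lambda}=m^{-o(1)}$. If the
sample size is Poisson with mean $m$, the counts $N_j$ are independent. By
Chernoff's bound, the probability that fewer than $m^{1/4}$ light atoms have
$N_j=Jn$ is then at most $\exp(-m^{1/4})$ for large $J$. Conditioning on the
sample size being $m$ multiplies this by at most $e\sqrt m$. We take a union
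bound over $n$.

Hence, with probability tending to one, $\Lambda/2\le N_*\le2\Lambda$, and the
set $E$ of light atoms with $N_j=JN_*$ has at least $m^{1/4}$ elements. Given
such $\xx$, with probability tending to one,
\[
 |\bar y_*|\le\tfrac32\sqrt{J/\Lambda},\qquad
 \sum_{j\in E}\bar y_j^2\ge\frac{m^{1/4}}{4J\Lambda}\to\infty .
\]
For $j\in E$ we have $\tilde t_j=\tilde t_*$, so $h_j=h_*$ whatever $g$ is. If
$|h_*|\le1/2$, the error at the heavy atom is at least
$\frac14\sqrt{J/\Lambda}$. Otherwise the squared error is at least
$\frac14\sum_E\bar y_j^2$. Thus
$\Lambda\inf_g\norm{f_g-\fp}^2\ge J/16$ for large $J$.
\end{proof}

\section{Data-driven parameter choice}\label{sec:adapt}

We apply Lepskii's principle~\cite{Lep} to spectral cut-off; for its use in
learning with $L=I$ see~\cite{BMM}. The quantity
$\widehat V(\la)=\tr(G\ga(\tx)G)$ can be computed from the data. Each retained
eigenvector contributes at least $\kappa^{-2}$ to it.

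Let $i_m=\lfloor\log_2(m/\ell_m)\rfloor$. For $0\le i\le i_m$ let $\hat f_i$ be
the cut-off estimator that retains the most eigenvalues subject to
$\widehat V\le2^i/\kappa^2$. Put
\[
 \tau_m=\log\frac{4(i_m+1)}\eta,\qquad
 \delta_i=2(\Sigma+M)\tau_m\sqrt{\frac{2^i}{\kappa^2m}} .
\]
Let $\hat\imath$ be the least $i$ such that
$\norm{\hat f_i-\hat f_{i'}}\le4\delta_{i'}$ for all $i<i'\le i_m$. This rule
does not involve $\varrho,\beta,q,\theta,R$ or $\nu$.

\begin{theorem}\label{thm:adapt}
Let Assumptions~\ref{ass:noise}--\ref{ass:source} hold, and suppose that
$\MM^2(m)\log m\to0$. For fixed $\eta$, all large $m$ and every
$\fp\in\Omega(\theta,R)$, with probability at least $1-2\eta$,
\[
 \norm{\hat f_{\hat\imath}-\fp}\le C\log\Big(\frac{\log m}\eta\Big)\MM(m),
\]
where $C$ depends only on $\beta$ and $q$.
\end{theorem}

\begin{proof}
Let $Q_\la=F_\la\ax$. We have $Q_\la Gu=G1_{[\la,\infty)}(\tx)u$, and hence
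$Q_{\la'}Q_\la=Q_\la$ for $\la'\le\la$. Put $\mu_0=\kappa^2\ell_m/m$. We claim
that, with probability at least $1-\eta/4$,
\begin{equation}\label{eq:Q}
 \norm{Q_\la}\le C\quad\text{for all $\la$ with }\widehat V(\la)\le1/\mu_0 .
\end{equation}
Passing to the normal form changes $\norm{Q_\la}$ and $\widehat V^{1/2}$ by
factors of at most $\beta$, so we prove the claim there. For large $m$ there is
$\la_0$ with $\mu(\la_0)=\mu_0$. Lemma~\ref{lem:op} gives
$\pm(\lx-\lp)\le\frac14(\lp+\mu_0)$ with the stated probability.
By~\eqref{eq:mu} this implies $\pm(\tx-\tp)\le\frac12(\tp+\la)$ for all
$\la\ge\la_0$. So~\eqref{eq:G} holds for all these $\la$.

Let $\la\ge\la_0$, and split an arbitrary unit vector $f=f'+Gu$ as
in~\eqref{eq:dec}. Then $\norm{\ax f'}^2\le3\mu(\la)$ and
$\norm u\le1/\varrho(\la)$. With $P_0=1_{[0,\la)}(\tx)$,
\[
 (I-Q_\la)f=f'-F_\la\ax f'+GP_0u .
\]
By~\eqref{eq:G} this gives $\norm{Q_\la}\le C$. Since $\ax F_\la$ is an
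orthogonal projection and $\norm{\bx P_0}\le\sqrt\la$, it also gives
$\norm{\ax(I-Q_\la)}\le3\sqrt{\mu(\la)}$. For $\la<\la_0$ we write
\[
 Q_\la=Q_{\la_0}+F_\la\ax(I-Q_{\la_0})
\]
and use $\norm{F_\la}^2\le\widehat V(\la)$. This proves~\eqref{eq:Q}.

We return to the original norm. Let $\la_*$ be the parameter from
Theorem~\ref{thm:attain}(b), and write $\MM=\MM(m)$. For large $m$ the minimizing
index is positive, so $\MM^2\ge\sigma^2/(\kappa^2m)$. The proofs of
Theorems~\ref{thm:main} and~\ref{thm:attain} show that, with probability at least
$1-\eta$,
\[
 \norm{(I-Q_{\la_*})\fp}\le C\tau\MM,\qquad
 \widehat V(\la_*)\le Cm\MM^2/\sigma^2 .
\]
Let $i_*$ be least with $\delta_{i_*}\ge C_1\tau_m\MM$, where
$C_1=C_1(\beta,q)$ is large. Then $\delta_{i_*}\le\sqrt2\,C_1\tau_m\MM$ and
$\widehat V(\la_*)\le2^{i_*}/\kappa^2$. Also $i_*\le i_m$ for large $m$, since
$\MM^2\log m\to0$.

For $i_*\le i\le i_m$ the estimator $\hat f_i$ thus has a threshold
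$\la_i\le\la_*$, which depends only on $\xx$. By~\eqref{eq:Q},
\[
 \norm{(I-Q_{\la_i})\fp}=\norm{(I-Q_{\la_i})(I-Q_{\la_*})\fp}
 \le C\tau\MM\le\delta_{i_*} .
\]
The proof of~\eqref{eq:noise} did not use the normal form. It shows that
$\norm{F_{\la_i}\boldsymbol\varepsilon}\le\delta_i$ for all these $i$, except
with probability $\eta/2$. Hence $\norm{\hat f_i-\fp}\le2\delta_i$ for
$i_*\le i\le i_m$. It follows that $\hat\imath\le i_*$ and
$\norm{\hat f_{\hat\imath}-\fp}\le6\delta_{i_*}$.
\end{proof}

\section{Conclusion}

Under the link condition, oversmoothing causes no loss of rate. The minimax rate
for a given design is determined by the singular values of $L^{-1}$ and $\lp$.
Spectral cut-off attains it for an arbitrary spectrum, within limits on the
smoothness and on the rate that we showed to be sharp.

Our results concern the reconstruction error only. The lower bound is for scalar
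outputs, and it matches the upper bound up to a factor that includes the ratio
$\sigma/\Sigma$, so the low-noise regime is not covered. We have not determined
when the factor $\log\log m$ in Theorem~\ref{thm:adapt} is necessary.

\appendix
\section{Proof of Proposition~\ref{prop:normal}}\label{app:link}

The following interpolation lemma is classical; see~\cite{Pee,MT}. We include
its short proof.

\begin{lemma}\label{lem:interp}
Let $\phi$ be a sub-linear index function. Let $U,U'\ge0$ and $V$ be bounded
operators with $V^*V\le cI$ and $V^*UV\le cU'$. Then
$V^*\phi(U)V\le4c\,\phi(U')$.
\end{lemma}
\begin{proof}
The least concave majorant of $\phi$ lies between $\phi$ and $2\phi$. It has the
form $\alpha t+\int\min(s,t)\,d\xi(s)$ with $\alpha\ge0$ and a positive measure
$\xi$. Hence $\psi(t)=\alpha t+\int\frac{st}{s+t}\,d\xi(s)$ lies between
$\phi/2$ and $2\phi$. We have
\[
 \scalar{sU(s+U)^{-1}w}w=\min_{w=w_1+w_2}\big\{s\norm{w_1}^2+\scalar{Uw_2}{w_2}\big\}.
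\]
Applying $V$ to the optimal decomposition for $U'$ and integrating in $s$ gives
$V^*\psi(U)V\le c\,\psi(U')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
(i). Define $W\varrho(\tp)u=Gu$. The link condition with $q=1$ gives
$\beta^{-1}\norm v\le\norm{Wv}\le\norm v$ on the dense range of $\varrho(\tp)$.
Since $G$ has dense range, $W$ extends to an invertible operator. From
$\tp=\varrho(\tp)W^*\lp W\varrho(\tp)$ we obtain $W^*\lp W=\mu(\tp)$.

(ii). Let $U=\varrho^{2q+2}(\tp)$ and $U'=G^{2q+2}$. Since
$WUW^*=G\varrho^{2q}(\tp)G$, we have $U'\le WUW^*\le\beta^{2q}U'$. The function
$\phi(t)=\theta^2(t^{1/(2q+2)})$ is sub-linear. We apply Lemma~\ref{lem:interp}
with $V=W^*$, and then with $V=(W^*)^{-1}$ and $U,U'$ exchanged. This gives
\[
 \omega^{-2}\theta^2(G)\le W\theta^2(\varrho(\tp))W^*\le\omega^2\theta^2(G).
\]
By Douglas' factorization lemma, the images of the unit ball under $\theta(G)$
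and $W\theta(\varrho(\tp))$ contain each other up to the factor $\omega$.
\end{proof}

\section{Probabilistic bounds}

\begin{lemma}\label{lem:vec}
Let $\tau\ge1$.
\begin{enumerate}[(i)]
\item Let $\xi_i$ be independent centered random vectors in a separable Hilbert
space, with $\sum_i\EE\norm{\xi_i}^n\le\frac{n!}2v^2b^{n-2}$ for all $n\ge2$.
Then $\norm{\sum_i\xi_i}\le2(v+b)\tau$ with probability at least $1-2e^{-\tau}$.
\item If $\xi_1,\dots,\xi_m$ are i.i.d.\ in $[0,b]$, then
$\frac1m\sum_i\xi_i\le2\EE\xi_1+b\tau/m$ with probability at least
$1-e^{-\tau}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the inequality of Pinelis and Sakhanenko~\cite{PS}, which
states that $\PP(\norm{\sum\xi_i}\ge t)\le2\exp(-t^2/(2v^2+2bt))$. Part (ii)
follows from $\EE e^{\xi_1/b}\le\exp(2\EE\xi_1/b)$ and Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:op}
Let $\Psi_1,\dots,\Psi_m:Y\to\HH$ be i.i.d.\ operators with
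$\norm{\Psi_i}^2\le n$. Suppose that $U=\EE\Psi_1\Psi_1^*$ is of trace class and
$U\le I$. Then
\[
 \PP\Big(\Big\|\frac1m\sum_i\Psi_i\Psi_i^*-U\Big\|>\frac14\Big)
 \le8(1+\tr U)\,e^{-m/(35n)} .
\]
\end{lemma}
\begin{proof}
We use the intrinsic Bernstein inequality~\cite[Theorem~7.7.1]{Tro}. It states
that independent centered Hermitian matrices $X_i$ with $\norm{X_i}\le b$ and
$\sum\EE X_i^2\le V$ satisfy
\[
 \PP\Big(\la_{\max}\Big(\sum X_i\Big)\ge t\Big)\le
 4\,\frac{\tr V}{\norm V}\exp\Big(-\frac{t^2/2}{\norm V+bt/3}\Big),
 \qquad t\ge\norm V^{1/2}+b/3 .
\]
Compress $X_i=\pm(\Psi_i\Psi_i^*-U)/m$ to the span of the first $N$ eigenvectors
of $U$. We may take $b=n/m$ and $V=(n/m)U'$, where $U'$ is the compression of
$U$ with its largest eigenvalue raised to one. The claim is trivial unless
$m\ge35n\log8$, and then $t=1/4$ is allowed. The exponent is
$-3m/(104n)\le-m/(35n)$. Finally let $N\to\infty$.
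\end{proof}

\end{document}
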